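\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\wt}[1]{{\widetilde{#1}}}

\begin{document}

\title{compact cores and aspherical $PD_4$-pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Hillman have described the aspherical $PD_4$-pairs whose fundamental group $\pi$ has $H^2(\pi;\Z\pi)=0$, and have realized the groups with a finite 2-dimensional classifying space. We prove realization theorems with no restriction on $H^2(\pi;\Z\pi)$. Every group of type $F$ with $\cd\pi\leq2$ is realized. So is every subgroup of type $F$ of the fundamental group of an aspherical 4-manifold, compact or not, provided that certain projective class groups vanish. For groups which are linear over $\C$, ``type $F$'' may be weakened here to ``finitely presented''. The natural necessary condition on $H^3(\pi;\Z\pi)$ is sufficient after adding 2-spheres to $K(\pi,1)$, but not before.
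\end{abstract}

\maketitle

Call a group $\pi$ \emph{realizable} if it is the fundamental group of a $PD_4$-pair $(X,Y)$ with $X$ aspherical. As in \cite{DH}, such pairs have the homotopy type of finite CW-pairs, so $\pi$ must be of type $F$.

Davis and Hillman \cite{DH} show that when $Y\neq\emptyset$ and $H^2(\pi;\Z\pi)=0$ the pair is built from $(D^4,S^3)$ and $PD_4$-pairs of groups, by means of 1-handles and mapping cylinders of homology equivalences. When $H^2(\pi;\Z\pi)\neq0$, their only general source of realizable groups is the thickening of finite aspherical 2-complexes. They ask whether every finitely presented group with $\cd\pi=2$ occurs, and what happens for one-ended groups with $\cd\pi=3$ and $H^2(\pi;\Z\pi)\neq0$ (Questions 1 and 4 of \cite{DH}). We address both cases.

Our pairs come from manifolds of the following kind. A compact 4-manifold $W$ is \emph{stably aspherical} if $H_3(\wt W)=H_4(\wt W)=0$ and $\pi_2W$ has a finite $\Z\pi_1W$-basis for which the intersection matrix is a unimodular integer matrix. The basic example is the connected sum of a compact aspherical 4-manifold with a closed simply connected one. If $W$ is stably aspherical then $(K(\pi_1W,1),\partial W)$ is a $PD_4$-pair (Lemma \ref{recog}), so $\pi_1W$ is realizable.

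\begin{maintheorem}\label{A}
Let $\cd\pi\leq2$ and let $w:\pi\to\Z^\times$ be a homomorphism. Then $\pi$ is realizable with orientation character $w$ if and only if it is of type $F$. In this case $\pi$ is the fundamental group of a smooth stably aspherical 4-manifold $W$ with $w_1W=w$.
\end{maintheorem}

Thus no 2-dimensional $K(\pi,1)$ is needed. (A finitely generated group with $\cd\pi=2$ and no such complex has recently been announced \cite{O1}.)

Our main result is a 4-dimensional form of Scott's Core Theorem \cite{Sc}. We say that $\pi$ \emph{satisfies} (K) if $\wt K_0(\Z\nu)=0$ for all finitely generated $\nu\leq\pi$. For torsion-free groups this follows from the Farrell--Jones Conjecture. It holds for torsion-free subgroups of hyperbolic groups and of CAT(0) groups \cite{BL}.

\begin{maintheorem}\label{B}
Let $M$ be a 4-manifold which is either aspherical (and not necessarily compact) or stably aspherical. Let $\pi\leq\pi_1M$ be a group of type $F$ which satisfies (K). Then $\pi$ is the fundamental group of a stably aspherical 4-manifold with orientation character $w_1M|_\pi$. In particular $\pi$ is realizable, by a pair whose boundary is a 3-manifold.
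\end{maintheorem}

The closest earlier result is that of Kapovich and Kleiner \cite{KK}: a duality group of dimension $n-1$ which acts freely on a coarse $PD_n$-space is the ambient group of a $PD_n$-pair of groups. For $n=4$ their hypothesis includes $H^2(\pi;\Z\pi)=0$. We need no duality hypothesis, but we use an ambient manifold and (K). The idea of trading handles until a projective module remains goes back to Siebenmann \cite{Si}. Here the ends need not be tame, and the last handles are attached abstractly.

Scott's theorem also improves finiteness properties, and this too has an analogue.

\begin{maintheorem}\label{C}
Let $G$ be a subgroup of type $FP_2$ of the fundamental group of an aspherical 4-manifold or an aspherical $PD_4$-pair. If $\Z H$ embeds in a skew field, for some subgroup $H$ of finite index in $G$, then $G$ is of type $FP$.
\end{maintheorem}

The hypothesis on $H$ holds whenever $G$ is linear over $\C$. It follows, for instance, that every complete hyperbolic 4-manifold with finitely presented fundamental group is homotopy equivalent to the ambient space of a $PD_4$-pair (Corollary \ref{hyp}). Theorem \ref{C} adapts an argument of Jaikin-Zapirain and Linton \cite{JL} for groups of dimension 2. For normal subgroups with Poincar\'e duality quotient see \cite[Theorem 1.19]{Hi}.

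Finally we consider whether realizability can be read off from cohomology. If $\Omega$ is a $\pi$-set let $\Delta(\Omega)$ be the kernel of the augmentation $\Z\Omega\to\Z$. A group which is realizable with nonempty boundary and orientation character $w$ satisfies
\begin{equation}\tag{$*$}
\ol{H^3(\pi;\Z\pi)}\cong\Delta(\Omega)\quad\text{for some nonempty $\pi$-set $\Omega$,}
\end{equation}
where the bar denotes conjugation with respect to $w$. For duality groups of dimension 3 this is the condition by which Bieri and Eckmann characterize $PD_4$-pairs of groups \cite{BE}. When $\cd\pi\leq2$ it holds trivially.

\begin{maintheorem}\label{D}
(1) Let $\pi$ be of type $F$, with $\cd\pi\leq3$, and let $w:\pi\to\Z^\times$ be a homomorphism. Then $(*)$ holds if and only if, for some $k\geq0$, there is a compact smooth 4-manifold $W\simeq K(\pi,1)\vee\bigvee^kS^2$ with $w_1W=w$.

(2) There is a group of type $F$ with $\cd\pi=3$ which satisfies $(*)$ and is not realizable, for any orientation character.
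\end{maintheorem}

Theorems \ref{A} and \ref{B} produce Poincar\'e pairs. We do not prove that these groups are fundamental groups of compact aspherical 4-manifolds, and so Question 1 of \cite{DH} is settled only in its Poincar\'e version, for groups of type $F$.

After fixing notation in \S1 we prove four lemmas on 4-manifolds in \S2. Theorems \ref{A}, \ref{B} and \ref{C} are proven in \S3, \S4 and \S5, and the two parts of Theorem \ref{D} in \S6 and \S7. Some questions are collected in \S8.

\section{notation and terminology}

Manifolds are topological and may have boundary. Connected noncompact 4-manifolds are smoothable \cite[Theorem 8.2]{FQ}.

Throughout, $\pi$ is torsion-free and $\Lambda=\Z\pi$ has the involution $\bar g=w(g)g^{-1}$. If $Z$ is a space over $K(\pi,1)$ then $\wt Z$ is the induced $\pi$-covering, which need not be connected, and $C(Z)$ is its chain complex. When no coefficients are shown they are $\Lambda$, so $H_q(Z)=H_q(\wt Z;\Z)$. We use the involution to regard cohomology modules as left modules, and we write $P^\dagger=\ol{\Hom_\Lambda(P,\Lambda)}$. Maps are turned into inclusions by means of mapping cylinders.

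A curve or surface in $Z$ is \emph{null} if it lifts to $\wt Z$. A homology class is \emph{homogeneous} if it is carried by a single component of $\wt Z$.

If $W$ is a 4-manifold over $K(\pi,1)$ we always assume that $w_1W$ is induced from $w$, and we orient $\wt W$. The intersection pairing is $\lambda(x,y)=\sum_g(x\cdot gy)g$, where $x,y\in H_2(W)$, or one of them is in $H_2(W,\partial W)$. It is hermitian on $H_2(W)$. A hermitian form is \emph{standard} if it has a unimodular integer matrix with respect to some finite basis.

We use two elementary facts.
\begin{enumerate}
\item[(F1)] Let $C$ be a finite complex of finitely generated free modules with $H_q(C)=0$ for $q<n$. Then $H_n(C)$ is finitely generated. If also $H^q(C;\Lambda)=0$ for $q>n$ then $H_n(C)$ is stably free and $H_q(C)=0$ for $q>n$. (See \cite{Wa}.)
\item[(F2)] If $\nu\leq\pi$ and $\Lambda\otimes_{\Z\nu}A$ is finitely generated, or projective, then so is the $\Z\nu$-module $A$.
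\end{enumerate}

\section{stably aspherical 4-manifolds}

In this section $X$ is a finite $K(\pi,1)$ complex. Note that if $W$ is stably aspherical then attaching 3-cells along a basis of $\pi_2W$ gives such a complex for $\pi_1W$.

\begin{lemma}\label{recog}
Let $W$ be a compact connected 4-manifold over $X$ such that $\pi_1W\to\pi$ is onto, $H_q(W)=0$ for $q=1,3,4$, and $P=H_2(W)$ is projective. Then there is an exact sequence
\[
0\to H^2(X)\to H_2(W,\partial W)\to P^\dagger\to H^3(X)\to H^3(W)\to0,
\]
in which the map to $P^\dagger$ is adjoint to $\lambda$. If $\lambda$ is nonsingular on $P$ then $(X,\partial W)$ is a $PD_4$-pair with orientation character $w$.
\end{lemma}

\begin{proof}
The only homology of $(X,W)$ is the projective module $H_3(X,W)=P$. So its only cohomology is $H^3(X,W)=P^\dagger$, and the coboundary $H^2(W)\to P^\dagger$ is evaluation. The displayed sequence is the cohomology sequence of $(X,W)$, with $H^2(W)$ replaced by its Poincar\'e dual.

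Next, $H^q(W,\partial W)\cong H_{4-q}(W)$ is $\Z$ if $q=4$, is $P$ if $q=2$, and is 0 otherwise. In the sequence of the triple $(X,W,\partial W)$ the coboundary $P\to P^\dagger$ is adjoint to $\lambda$. If this is an isomorphism then $H^q(X,\partial W)=0$ for $q\neq4$, and $H^4(X,\partial W)\cong H^4(W,\partial W)$ is infinite cyclic. By \cite[Theorem C]{DH1}, these conditions imply that $(X,\partial W)$ is a $PD_4$-pair. Its orientation character is given by the action of $\pi$ on $H^4(X,\partial W)$, and so is $w$.
\end{proof}

\begin{lemma}\label{form}
Let $\lambda$ be a hermitian form on $E\oplus R\oplus R'$ which is standard on $E$. Suppose that $R$ and $R'$ have bases $r_1,\dots,r_n$ and $u_1,\dots,u_n$ with $\lambda(r_j,u_k)=\delta_{jk}$, and that $R$ is orthogonal to $E\oplus R$. Then $\lambda$ is standard.
\end{lemma}

\begin{proof}
Replace each basis element $x$ of $E$ by $x-\sum_k\lambda(x,u_k)r_k$. This makes $E$ orthogonal to $R'$ without changing its matrix. Since $\pi$ has no 2-torsion, $\lambda(u_j,u_k)=a_{jk}+\ol{a_{kj}}+d_j\delta_{jk}$ for some $a_{jk}\in\Lambda$ and $d_j\in\Z$. Replace $u_j$ by $u_j-\sum_ka_{jk}r_k$. Then $R\oplus R'$ is an orthogonal sum of planes with matrices $\left(\begin{smallmatrix}0&1\\1&d_j\end{smallmatrix}\right)$.
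\end{proof}

\begin{lemma}\label{pi1}
Let $W$ be as in Lemma \ref{recog}, and suppose that $W$ is smooth and $\lambda$ is standard on $H_2(W)$. Then surgery on interior circles converts $W$ into a stably aspherical manifold with fundamental group $\pi$.
\end{lemma}

\begin{proof}
Choose disjoint null circles $\gamma_1,\dots,\gamma_n$ which normally generate the kernel of $\pi_1W\to\pi$. Let $W_0$ be their exterior and let $W'$ be the result of surgery. Then $\pi_1W'=\pi$.

The sequence of $(W,W_0)$ shows that $H_1(W_0)=0$, that $H_3(W_0)$ is free on the hypersurfaces $\gamma_j\times S^2$, and that $H_2(W_0)\cong H_2(W)\oplus R$, where $R$ is free on the meridian 2-spheres. These spheres lie in $\partial W_0$, so $R$ is orthogonal to $H_2(W_0)$. The sequence of $(W',W_0)$ then gives $H_3(W')=H_4(W')=0$ and $H_2(W')\cong H_2(W_0)\oplus R'$, where $R'$ is free on classes dual to the meridian spheres. Now apply Lemma \ref{form}.
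\end{proof}

\begin{lemma}\label{surf}
Let $U$ be a smooth 4-manifold over $X$, not necessarily connected, such that each component of $\wt U$ has nonempty connected boundary. Let $z_1,\dots,z_k\in H_2(U,\partial U)$ be homogeneous. Then the $z_j$ are represented by lifts of disjoint properly embedded null surfaces $S_j\subset U$, each of which is compact, connected and orientable, and has one boundary circle and trivial normal bundle.
\end{lemma}

\begin{proof}
Represent $z_j$ by a map of a compact connected oriented surface with nonempty boundary into $\wt U$. Project to $U$ and put the surfaces in general position. Each double point may be removed by pushing one sheet along an arc in the other sheet and off $\partial U$. This adds a boundary circle to the first sheet, and does not change the classes of the lifts.

The boundary circles of the lift of the $j$th surface lie in one component of $\partial\wt U$. Join them by arcs in this component. By general position we may assume that the images of all these arcs in $\partial U$ are disjoint and embedded, and meet the surfaces only at their ends. Adding bands along the arcs, compatibly with the orientations, gives the surfaces $S_j$. Their normal bundles are orientable, since they are null, and so are trivial.
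\end{proof}

\section{cohomological dimension 2}

\begin{proof}[Proof of Theorem \ref{A}]
Only the sufficiency of type $F$ needs proof. Let $W_0$ be a smooth handlebody with handles of index $\leq2$, modelled on a finite presentation of $\pi$, and with $w_1W_0=w$. Then $\partial\wt W_0$ is connected. Since $\cd\pi\leq2$ and $\pi$ is of type $F$, Schanuel's Lemma shows that $P=H_2(W_0)$ is finitely generated and stably free. After adding trivial relators we may assume that $P$ has a basis $e_1,\dots,e_n$.

Since $H^3(\pi;\Lambda)=0$, Lemma \ref{recog} gives classes $z_k\in H_2(W_0,\partial W_0)$ with $\lambda(z_k,e_j)=\delta_{jk}$. Represent these by surfaces $S_k$ as in Lemma \ref{surf}. Form $W$ by attaching a 2-handle along each $\partial S_k$, with the framing which extends over $S_k$.

The attaching circles are null-homotopic in $W_0$, so $\pi_1W=\pi$. Also $H_3(W)=H_4(W)=0$. The unions of the $S_k$ with the cores of the new handles are disjoint closed null surfaces with trivial normal bundles. Their classes $r_k$ together with the $e_j$ form a basis of $H_2(W)$, and $\lambda(r_k,r_l)=0$ and $\lambda(r_k,e_j)=\delta_{jk}$. By Lemma \ref{form}, $W$ is stably aspherical.
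\end{proof}

\section{a core theorem}

Let $M$ be a connected noncompact 4-manifold without boundary, with $\pi_1M=\pi$. We shall say that $M$ is \emph{admissible} if $H_3(M)=0$ and $H_2(M)$ has a basis $\{e_j\}$ such that
\begin{enumerate}
\item the $e_j$ are lifts of a locally finite family of maps $S^2\to M$;
\item the matrix $(\lambda(e_j,e_k))$ is a block sum of finite unimodular integer matrices.
\end{enumerate}
We write $\{e_j^*\}$ for the dual basis. Each $e_j^*$ is an integer combination of the classes in the block of $e_j$.

\begin{theorem}\label{core}
If $M$ is admissible and $\pi=\pi_1M$ is of type $F$ and satisfies {\rm(K)} then $\pi$ is the fundamental group of a smooth stably aspherical 4-manifold with orientation character $w_1M$.
\end{theorem}

\begin{proof}
Fix a smooth structure on $M$ and a finite $K(\pi,1)$ complex $X$.

\smallskip
\emph{Step 1. A large compact submanifold.}
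Intersection with $e_j^*$ is represented by a 2-cocycle $\alpha_j$ supported near the spheres of its block. The supports are locally finite, so $\sum_j\alpha_je_j$ is a cocycle with values in $H_2(M)$. It induces the identity on $H_2(M)$. Together with the classifying map it gives a chain homotopy equivalence from $C(M)$ to the sum of $C(X)$ and a copy of $H_2(M)$ in degree 2. Hence $C(M)\to C(X)$ has a chain homotopy section.

As $C(X)$ is finitely generated, this section has image in $C(W)$ for some compact smooth codimension 0 submanifold $W\subset M$. Therefore
\begin{equation}\label{inj}
H^3(X)\to H^3(W)\ \text{ is injective.}
\end{equation}
After enlarging $W$ we may assume that it is connected, that $\pi_1W\to\pi$ is onto, and that the components $U_1,\dots,U_m$ of $U=\ol{M\setminus W}$ are noncompact.

Then $H_q(U,\partial U)=H_q(M,W)=0$ for $q\leq1$, so each component of $\wt U$ has nonempty connected boundary. In particular, the image $\nu_i$ of $\pi_1U_i$ in $\pi$ is also the image of $\pi_1\partial U_i$, and so is finitely generated.

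\smallskip
\emph{Step 2. Generators for the relative homology.}
Write $H_2(M)=E\oplus E'$, where $E$ is spanned by the finitely many blocks which contain a sphere meeting $W$, and $E'$ by the other blocks. The form on $E$ is standard. The spheres which span $E'$ lie in $U$, and the formula
\[
z\mapsto\sum_{e_j\in E'}\lambda(z,e_j^*)e_j
\]
defines a retraction of $H_2(M,W)=H_2(U,\partial U)$ onto $E'$. (The sum is finite, by local finiteness.) Let $A$ be its kernel. Then $H_2(M,W)=A\oplus E'$, and $A$ contains the image of $E$.

Spheres in different components of $\wt U$ are disjoint, so $e_j^*$ is carried by the same component as $e_j$. Hence the retraction respects the decomposition of $H_2(U,\partial U)$ by components of $\wt U$, and $A$ is generated by homogeneous classes. Moreover, $A\cong H_2(M,W)/E'$ is an extension of $H_1(W)$ by a quotient of $E$. Since $\pi$ is finitely presented, $H_1(W)$ is finitely generated. Thus $A$ has a finite set of homogeneous generators.

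\smallskip
\emph{Step 3. Adding surfaces.}
Represent these generators by surfaces $S_1,\dots,S_k\subset U$, as in Lemma \ref{surf}, and let
\[
W^+=W\cup\bigcup_jS_j\times D^2\subset M.
\]
The modules $H_q(W^+,W)$ are free, and vanish unless $q=1$ or 2. The image of $H_2(W^+,W)$ in $H_2(M,W)$ is $A$. Hence the sequence of the triple $(M,W^+,W)$ gives
\[
0\to E'\to H_2(M,W^+)\to H_1(W^+,W)\to0.
\]
Thus $H_2(M,W^+)$ is free, and the kernel of $H_2(M)\to H_2(M,W^+)$ is $E$. It follows that $H_1(W^+)\cong H_2(M,W^+)/E'$ maps isomorphically onto $H_1(W^+,W)$. Therefore
\begin{equation}\label{zero}
H_1(W)\to H_1(W^+)\ \text{ is zero.}
\end{equation}
If $R=H_3(M,W^+)$ then, since $H_3(M)=0$, we also have an exact sequence
\[
0\to R\to H_2(W^+)\to E\to0.
\]
The map to $E$ preserves intersection numbers. So $H_2(W^+)\cong E\oplus R$, where the form on $E$ is standard and $R$ is orthogonal to everything.

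The components of $U^+=\ol{M\setminus W^+}$ correspond to those of $U$, and are noncompact. Hence $M$ is obtained from $W^+$, up to homotopy, by attaching cells of dimension $\leq3$. This gives $H_4(M,W^+)=0$, and so $H_3(W^+)=0$. It also shows that $R$ is projective, because the lower homology modules of $(M,W^+)$ are free.

\smallskip
\emph{Step 4. Replacing the surfaces by discs.}
Let $W'$ be obtained from $W$ by attaching a 2-handle along each $\partial S_j\times D^2$. The attaching circles are null, so $W\to X$ extends over $W'$. Degree-1 maps $S_j\to D^2$ define a map of pairs $p:(W^+,\partial W^+)\to(W',\partial W')$ over $X$ which is the identity on $W$.

This map induces isomorphisms $H_q(W^+,W)\cong H_q(W',W)$ for $q\geq2$, and so $H_q(W^+)\cong H_q(W')$ for $q\geq2$. It preserves the intersection form, since classes in $H_2(W^+)$ may be represented by surfaces which meet each $S_j\times D^2$ in disjoint parallel copies of $S_j$. By \eqref{zero}, $H_2(W^+,W)\to H_1(W)$ is onto, and so $H_1(W')=0$.

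By (F1), $H_2(W')\cong H_3(X,W')$ is finitely generated. Hence so is $R$.

\smallskip
\emph{Step 5. A homogeneous basis for $R$.}
By excision,
\[
R=H_3(U^+,\partial U^+)=\bigoplus_{i=1}^m\Lambda\otimes_{\Z\nu_i}R_i,
\]
where $R_i$ is the relative homology of one component of $\wt{U^+}$ lying over $U_i$. By (F2) each $R_i$ is finitely generated and projective, and by (K) it is stably free. Adding a small boundary-parallel disc in $U_i$ to the list of surfaces $S_j$ replaces $R_i$ by $R_i\oplus\Z\nu_i$. So we may assume that all the $R_i$ are free, and hence that $R$ has a basis $r_1,\dots,r_n$ of homogeneous classes.

Each component of $\wt{U^+}$ has connected boundary, as in Step 1. Taking boundaries and applying $p$, we see that $r_j\in H_2(W')$ is the image of a class $y_j\in H_2(N_j;\Z)$, where $N_j$ is a single component of $\partial\wt{W'}$.

\smallskip
\emph{Step 6. Dual handles.}
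Since $W\subset W'$, \eqref{inj} shows that $H^3(X)\to H^3(W')$ is injective. By Lemma \ref{recog} there are classes $u_k\in H_2(W',\partial W')$ with $\lambda(r_j,u_k)=\delta_{jk}$. Thus, for $g\in\pi$, the intersection number $gy_j\cdot\partial u_k$ in $\partial\wt{W'}$ is $\pm1$ if $g=1$ and $j=k$, and is 0 otherwise.

Let $\gamma_k$ be the part of $\partial u_k$ which lies in $N_k$. If $gN_j=N_k$ then $gy_j\cdot\gamma_k=gy_j\cdot\partial u_k$. If $gN_j\neq N_k$ then both numbers are 0. So we may use $\gamma_k$ in place of $\partial u_k$. Since $N_k$ is connected, $\gamma_k$ is represented by a single loop, and we may assume that these loops project to disjoint simple closed null curves in $\partial W'$.

Attach 2-handles to $W'$ along these curves, with any framings, to get $W''$. Since $H_1(W')=0$, we have $H_q(W'')=0$ for $q=1,3,4$, and $H_2(W'')=E\oplus R\oplus R'$. Here $R'$ is free on the cores of the new handles, closed up by 2-chains in $\wt{W'}$. Up to sign, this basis of $R'$ is dual to the $r_j$. By Lemma \ref{form} the form on $H_2(W'')$ is standard, and Lemma \ref{pi1} completes the proof.
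\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $M_\pi$ be the covering space of $M$ with fundamental group $\pi$. If $M$ is stably aspherical and $\{e_a\}$ is a basis with unimodular integer matrix, then the classes $ge_a$, with $g$ running over representatives of $\pi\backslash\pi_1M$, form a $\Lambda$-basis of $H_2(M_\pi)$. They are represented by a locally finite family of spheres in the interior of $M_\pi$, and their matrix is a block sum with one block for each $g$. If $M$ is aspherical we take the empty basis.

In either case, if $M_\pi$ is compact then it is stably aspherical. If it is not compact then its interior is admissible, and Theorem \ref{core} applies.
\end{proof}

\section{finitely presented subgroups}

\begin{lemma}\label{ends}
Let $(Z,Z')$ be a locally finite CW-pair, with $Z$ connected and $G=\pi_1Z$ infinite. Suppose that $\Z G$ is a subring of a skew field $D$, and that $H^1_c(Z,Z';\Z G)=0$. Then $H^1_c(Z,Z';D)\to H^1(Z;D)$ is injective.
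\end{lemma}

\begin{proof}
Let $z$ be a finitely supported cellular 1-cocycle with local coefficients $D$ which vanishes on $Z'$, and suppose that $z=\delta f$ for some 0-cochain $f$. Deleting the open edges in the support of $z$ from the 1-skeleton leaves finitely many components $Z_j$. Let $f_j$ be the restriction of $f$ to $Z_j$, extended by zero. It is a parallel section over $Z_j$.

If $\pi_1Z_j$ has nontrivial image in $G$ then $f_j=0$, since $g-1$ is invertible in $D$ for $g\neq1$. Otherwise a lift of $Z_j$ to the universal cover defines a 0-cochain $\chi_j$ with coefficients $\Z G$ which is parallel on $Z_j$ and zero elsewhere, and $f_j=\chi_jd_j$ for some $d_j\in D$.

The cocycle $\delta\chi_j$ is supported on the deleted edges. By hypothesis $\delta\chi_j=\delta h$ for some finitely supported $h$ which vanishes on $Z'$. Since $G$ is infinite, $H^0(Z;\Z G)=0$, and so $\chi_j=h$. Thus $f=\sum f_j$ is finitely supported and vanishes on $Z'$, and the class of $z$ is zero.
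\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $\cd G<\infty$, the property $FP$ is unaffected by passing to subgroups of finite index \cite[Chapter VIII]{Br}. So we may assume that $\Z G$ embeds in a skew field $D$, that the orientation character is trivial on $G$, and that $G\neq1$.

Let $(Z,Z')$ be the covering with group $G$ of the given finite $PD_4$-pair. In the manifold case let $Z$ be the interior of the corresponding covering, and let $Z'=\emptyset$. If $Z$ is compact then $G$ is of type $F$. Otherwise $\cd G\leq3$. (This is clear for manifolds. For pairs see \cite[Lemma 1]{DH} if the boundary is nonempty, and \cite{St} if it is empty.) In the manifold case $Z$ is then smoothable, so in both cases $(Z,Z')$ is a locally finite CW-pair.

Poincar\'e duality gives $H_3(G;B)\cong H^1_c(Z,Z';\ol B)$ for every right $\Z G$-module $B$. Taking $B=\Z G$ verifies the hypothesis of Lemma \ref{ends}. We apply the lemma to the opposite skew field, in which $G$ is embedded by inversion. It shows that $H_3(G;D)$ embeds in $H^1(G;\ol D)$, which has finite dimension because $G$ is finitely generated.

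As $G$ is $FP_2$ and $\cd G\leq3$, there is a resolution
\[
0\to P\to C_2\to C_1\to C_0\to\Z\to0
\]
with each $C_q$ finitely generated and free, and $P$ projective. The kernel of $D\otimes_{\Z G}P\to D\otimes_{\Z G}C_2$ is $H_3(G;D)$, and so $D\otimes_{\Z G}P$ has finite dimension.

Write $P$ as a direct summand of a free module $\Phi$. Finitely many elements of $P$ span $D\otimes P$, and they lie in the submodule $\Phi_0$ generated by a finite part of a basis of $\Phi$. Since $\Z G\subset D$, it follows that $P\subset\Phi_0$. Hence $P$ is a retract of $\Phi_0$, and is finitely generated.
\end{proof}

A finitely generated subgroup of $GL(m,\C)$ embeds in $GL(m,\Z_p)$ for some prime $p$, by \cite{Ca}, and the integral group rings of sufficiently deep congruence subgroups of $GL(m,\Z_p)$ embed in skew fields \cite{FL}. So Theorem \ref{C} applies to linear groups. A finitely presented group $G$ of type $FP$ with $\wt K_0(\Z G)=0$ is of type $F$ \cite{Wa}. Thus ``type $F$'' may be replaced by ``finitely presented'' in Theorem \ref{B} whenever $\pi$ is linear over $\C$.

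\begin{corollary}\label{hyp}
Let $M$ be a complete real or complex hyperbolic manifold of real dimension $4$, with finitely presented fundamental group. Then $M$ is homotopy equivalent to the ambient space of a $PD_4$-pair whose boundary is a $3$-manifold. In particular, $M$ has the homotopy type of a finite complex.
\end{corollary}

\begin{proof}
The group $\pi_1M$ is linear. It satisfies (K), because $\wt K_0(\Z\nu)=0$ whenever $\nu$ is the fundamental group of a complete locally symmetric manifold of nonpositive curvature \cite{FJ}.
\end{proof}

\section{the module $H^3(\pi;\Z\pi)$}

If $(W,Y)$ is a $PD_4$-pair with $\pi_1W=\pi$ and $Y\neq\emptyset$ then
\[
H^3(W)\cong H_1(W,Y)\cong\Delta(\pi_0\wt Y).
\]
So $(*)$ holds if $W$ is aspherical, or is the wedge of $K(\pi,1)$ with some 2-spheres. If $\cd\pi\leq3$ then the boundary is necessarily nonempty, since $H_4(W;\F_2)=0$. This proves one half of Theorem \ref{D}(1).

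\begin{proof}[Proof of the converse]
Let $X$ be a finite 3-dimensional $K(\pi,1)$ complex, and assume $(*)$. Then $\Delta=\Delta(\Omega)$ is a finitely presented module, and hence so is $\Z\Omega$. Therefore $\Omega=\sqcup_{i=1}^m\pi/\nu_i$, with each $\nu_i$ finitely generated.

Let $B=\sqcup_iK(\nu_i,1)$, with its natural map to $X$. The only homology of $C(X,B)$ is $\Delta$, in degree 1. Since $X$ is finite and 3-dimensional, there are isomorphisms
\[
H_4(X,B;\Z^w)\cong H_3(X;\Z^w\otimes\Delta)\cong\Hom_\Lambda(H^3(X),\Delta),
\]
whose composite sends $\mu$ to cap product with $\mu$. Choose $\mu$ so that $\cap\mu$ is an isomorphism.

The oriented bordism groups of a point vanish in degrees 1, 2 and 3. By the Atiyah--Hirzebruch spectral sequence, $\mu$ is the image of the fundamental class of a compact smooth 4-manifold under a map $(W,Y)\to(X,B)$ with $w_1W$ induced from $w$. After adding 4-balls and 1-handles over $B$ we may assume that $Y$ has exactly one component $Y_i$ over each $K(\nu_i,1)$, and that $\pi_1Y_i\to\nu_i$ is onto. After interior surgeries we may assume that $W$ is connected and $\pi_1W=\pi$.

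Now $\cap\mu$ is the composite
\[
H^3(X)\to H^3(W)\cong H_1(W,Y)\cong\Delta.
\]
So $H^3(X)\to H^3(W)$ is an isomorphism. Also $H^4(W)=0$, and hence $H^q(X,W)=0$ for $q>3$. Since $H_q(X,W)=0$ for $q<3$, (F1) shows that $P=\pi_2W$ is stably free and $H_3(W)=H_4(W)=0$. After taking connected sums with $S^2\times S^2$ we may assume that $P$ is free.

The only obstruction to a homotopy section of $W\to X$ lies in $H^3(X;P)$. It pulls back to zero in $H^3(W;P)$, and so it is zero. A section and a basis of $P$ define a map $X\vee\bigvee^kS^2\to W$, which is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\section{reflections and an example}

We recall the reflection construction of M.~W.~Davis \cite[Chapters 8 and 11]{Da}. Let $L$ be a flag complex contained in a space $V$. The \emph{mirror} of a vertex $v$ is its closed star in the barycentric subdivision of $L$. If $\Gamma$ is a group generated by involutions indexed by the vertices, then $\U(\Gamma,V)$ is the union of copies of $V$ (the \emph{chambers}) indexed by $\Gamma$, with the copies $\gamma$ and $\gamma v$ glued along the mirror of $v$. We need the following facts.
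\begin{enumerate}
\item[(R1)] Let $V$ be a compact 4-manifold, let $L\subset\partial V$ be a compact 3-manifold, and let $\Gamma=(\Z/2)^{L^0}$. Then $W=\U(\Gamma,V)$ is a compact 4-manifold which retracts onto $V$. Its boundary is the union of the copies of $\ol{\partial V\setminus L}$.
\item[(R2)] The universal cover of $W$ is $\U(C,\wt V)$, where $\wt V$ is the universal cover of $V$ and $C$ is the right-angled Coxeter group of the preimage of $L$ in $\wt V$. The group $\pi_1W$ has finite index in $C\rtimes\pi_1V$.
\item[(R3)] If $C$ is the right-angled Coxeter group of $L$ then $\U(C,V)$ is built by adding chambers along contractible subsets. Its reduced homology is the direct sum of that of the chambers, and it is contractible if $V$ is.
\end{enumerate}

Taking $L=\partial V$ gives a converse to Theorem \ref{B}.

\begin{corollary}
Let $\pi$ be a group of type $F$ which satisfies {\rm(K)}. Then $\pi$ is the fundamental group of a stably aspherical $4$-manifold if and only if it embeds in the fundamental group of a closed stably aspherical $4$-manifold.
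\end{corollary}

\begin{proof}
If $V$ is stably aspherical and $L=\partial V$ then $W$ is closed and $\pi_1V\leq\pi_1W$, by (R1). By (R2) and (R3), $W$ is stably aspherical. The other implication is part of Theorem \ref{B}.
\end{proof}

We now construct the group of Theorem \ref{D}(2).

Let $s=t+t^{-1}\in\Z[t,t^{-1}]$. Choose a framed link $k\cup m$ in $\partial(S^1\times D^3)$, with null-homotopic components, such that attaching 2-handles along it gives the intersection matrix
\[
\begin{pmatrix}s&1\\1&s\end{pmatrix}.
\]
(Start with a Hopf link in a ball, clasp each component with itself once around $S^1$, and adjust the framings.) Let $V\simeq S^1\vee S^2$ be the result of attaching a handle along $k$ only. Let $N$ be a tubular neighbourhood of $m$ in $\partial V$, and let $L=\ol{\partial V\setminus N}$.

Triangulate $L$ so that $\partial L$ is a full flag subcomplex, and then subdivide barycentrically relative to $\partial L$. Now $L$ is flag, and the neighbours in $\partial L$ of any interior vertex lie in one simplex.

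Let $W=\U(\Gamma,V)$ as in (R1), and let $\pi=\pi_1W$ and $Y=\partial W=\sqcup_iY_i$. Then $W$ is orientable and has $n=|\Gamma|$ chambers, and we take $w=1$. The retraction onto $V$ defines a homomorphism $\phi:\pi\to\Z$.

Attach a 2-handle along the copy of $m$ in each chamber, to get $W^+=W\cup T$. Here $T=\sqcup_iT_i$ is the trace of the surgeries, a cobordism from $Y$ to $Y^+=\partial W^+$. Both $Y$ and $Y^+$ are made by reflecting solid tori, while $T$ is made by reflecting a contractible chamber. By (R3) the components of $\wt T$ are contractible. So $T_i=K(\nu_i,1)$, where $\nu_i$ is the image of $\pi_1Y_i$ in $\pi$. Note that $\phi(\nu_i)=0$.

For $j\leq n$ choose a lift of the $j$th chamber, with stabilizer generated by $t_j\in\pi$, where $\phi(t_j)=1$. Put $s_j=t_j+t_j^{-1}$. By (R3) we have the following.
\begin{itemize}
\item $H_3(W)=H_4(W)=0$, and $H_2(W)$ is free on classes $e_j$.
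\item $H_2(W^+)$ is free on classes $e_j,f_j$, and its form is the orthogonal sum of the forms $\pm\left(\begin{smallmatrix}s_j&1\\1&s_j\end{smallmatrix}\right)$.
\item $H_2(Y)=0$, while $H_1(Y)$ and $H_1(Y^+)$ are free on the attaching circles $m_j$ and the belt circles $m_j^+$ of the new handles, respectively.
\end{itemize}
We may choose the lifts so that $m_j$ and $m_j^+$ lie in the component of $\wt T$ stabilized by the appropriate $\nu_i$.

Attaching 3-cells to $W$ along the $e_j$ shows that $\pi$ is of type $F$ and $\cd\pi\leq3$. Let $u_j\in H_2(W,Y)$ be the part of $f_j$ in $W$. Then $\partial u_j=\pm m_j$ and $\lambda(u_j,e_k)=\pm\delta_{jk}$. By Lemma \ref{recog}, $H^3(\pi;\Lambda)\cong H^3(W)$, and so $\pi$ satisfies $(*)$. This module is nonzero, since $\wt Y$ is disconnected, so $\cd\pi=3$.

\begin{lemma}\label{restr}
The module $H^2(T)\cong H_1(Y)\oplus H_1(Y^+)$ is free on the $m_j$ and $m_j^+$. With suitable orientations of these circles, $H^2(\pi;\Lambda)$ has a basis $v_1,\dots,v_n$ such that $v_j$ restricts to $s_jm_j+(s_j^2-1)m_j^+$ in $H^2(T)$.
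\end{lemma}

\begin{proof}
As the components of $\wt T$ are contractible, $H^2(T)\cong H_2(T,\partial T)\cong H_1(\partial T)$.

The sequence of $(W,Y)$ shows that $H_2(W,Y)$ is free on the $e_j$ and $u_j$. By Lemma \ref{recog}, $H^2(\pi;\Lambda)$ is the submodule orthogonal to all the $e_j$. This is free on the classes $v_j=e_j-s_ju_j$.

The pullback of $v_j$ to $W^+$ is dual to a class in $H_2(W^+,Y^+)$ which is orthogonal to $H_2(W^+)$ and restricts to $v_j$ on $W$. The kernel of restriction to $W$ is generated by the cocores $c_j$ of the new handles, which we orient so that $\lambda(c_j,f_j)=\lambda(e_j,f_j)$. So this class must be
\[
e_j-s_jf_j+(s_j^2-1)c_j.
\]
On restricting to $T$ and taking boundaries, $e_j$, $f_j$ and $c_j$ go to $0$, $\pm m_j$ and $\pm m_j^+$.
\end{proof}

\begin{lemma}\label{maln}
No nontrivial element of $\pi$ stabilizes two distinct components of $\wt Y$.
\end{lemma}

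\begin{proof}
Let $J$ be the vertex set of one lift of $\partial L$ to $\wt V$, and let $C_J\leq C$ be the subgroup which it generates. The set of components of $\wt Y$ is $(C\rtimes\Z)/C_J$. Since $\pi$ is torsion-free, it is enough to show that $C_J\cap cC_{J'}c^{-1}$ is finite, where $J'=t^aJ$ and $c\in C$, unless $a=0$ and $c\in C_J$.

We may assume that $c$ is the shortest element of $C_JcC_{J'}$. By the normal form theorem for right-angled Coxeter groups, the intersection is then generated by the vertices in $J\cap J'$ which commute with every letter of $c$. If $a\neq0$ there are none. If $a=0$ and $c\neq1$ then the first letter of $c$ is not in $J$. Its neighbours in $J$ lie in one simplex, and so generate a finite group.
\end{proof}

\begin{lemma}\label{periph}
Let $(X,Y')$ be a $PD_4$-pair with $X\simeq K(\pi,1)$. Then the components of $Y'$ may be labelled $Y_i'$ so that each inclusion $Y_i'\to X$ factors through $T_i$, up to homotopy.
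\end{lemma}

\begin{proof}
In this proof homology has coefficients $\F_2$. Fix $i$, let $\nu=\nu_i$, and write $Z_\nu=\nu\backslash\wt Z$.

By Lemma \ref{maln}, $Y_\nu$ consists of a copy of $Y_i$ and copies of components of $\wt Y$. The latter have $H_2=0$, by (R3). Since $T_i$ is obtained from $Y_i$ by adding 2-cells, the composite $Y_i\to W_\nu\to K(\nu,1)$ is injective on $H_2$ and bijective on $H_3$. Since $K(\nu,1)$ is obtained from $W_\nu$ by adding 3-cells, the second map is injective on $H_3$. Hence $H_3(Y_\nu)\to H_3(W_\nu)$ is onto and $H_2(Y_\nu)\to H_2(W_\nu)$ is injective, and so $H_3(W_\nu,Y_\nu)=0$. By duality for $W$ and for $X$,
\[
H_3(X_\nu,Y'_\nu)\cong H^1(\pi;\F_2[\pi/\nu])\cong H_3(W_\nu,Y_\nu)=0.
\]

Therefore $Y'_\nu$ has a compact component whose fundamental class maps to the generator $[Y_i]$ of $H_3(\nu)=\F_2$. This component is a finite covering of a component $Y_i'$ of $Y'$. So the image $\nu'$ of $\pi_1Y_i'$, suitably conjugated, meets $\nu$ in a nontrivial subgroup of finite index in $\nu'$. If $g\in\nu'$ then $\nu\cap g\nu g^{-1}\neq1$, and so $g\in\nu$, by Lemma \ref{maln}. Thus $\nu'\leq\nu_i$, the covering is trivial, and $[Y_i']=[Y_i]$ in $H_3(\pi)$.

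By Lemma \ref{maln} again, distinct indices $i$ give distinct components $Y_i'$. Finally, $\sum_i[Y_i']=[\partial W]=0$ in $H_3(\pi)$. The kernel of $H_3(Y')\to H_3(X)$ is generated by the sum of the classes of all the components, and so $Y'$ has no other components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(2)]
Suppose that $(X,Y')$ realizes $\pi$, with some orientation character. By duality $H^2(X,Y')=H^3(X,Y')=0$, so $H^2(\pi;\Lambda)\to H^2(Y')$ is an isomorphism. By Lemma \ref{periph} it factors as
\[
H^2(\pi;\Lambda)\to H^2(T)\xrightarrow{\ \theta\ }H^2(Y'),
\]
where $\theta$ is induced up from maps $H^2(T_i;\Z\nu_i)\to H^2(Y_i';\Z\nu_i)$.

For $z\in\C^\times$, change coefficients by the homomorphism $\Lambda\to\C$ which sends $g\in\pi$ to $z^{\phi(g)}$. Since $\phi$ is trivial on each $\nu_i$, this turns $H^2(Y')$ into the vector space
\[
Q=\bigoplus_i\C\otimes_{\Z\nu_i}H^2(Y_i';\Z\nu_i),
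\]
and neither $Q$ nor the vectors $a_j=\theta(m_j)$ and $b_j=\theta(m_j^+)$ in $Q$ depend on $z$. Every $\sigma\in\C$ has the form $z+z^{-1}$. So by Lemma \ref{restr} the $n$ vectors
\[
\sigma a_j+(\sigma^2-1)b_j
\]
form a basis of $Q$, for every $\sigma\in\C$.

However, the determinant of the vectors $xa_j+yb_j$ is a homogeneous polynomial of degree $n>0$ in $x$ and $y$, and so has a zero in $\mathbb{CP}^1$. Every point of $\mathbb{CP}^1$ has the form $[\sigma:\sigma^2-1]$. This is a contradiction.
\end{proof}

\section{some questions}

Q1. Is every finitely presented fundamental group of an aspherical 4-manifold also the fundamental group of a compact one? This would be the full analogue of Scott's theorem. Under the hypotheses of Theorem \ref{B}, what remains is to remove the standard form from a stably aspherical manifold. A $PD_4$-group of type $F$ with no aspherical manifold model has been announced \cite{O2}, so one should not expect this step to be formal.

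\smallskip
Q2. Does Theorem \ref{B} hold for subgroups of arbitrary realizable groups? Can (K), or the skew field in Theorem \ref{C}, be dispensed with? Condition (K) is used above only for the modules $R_i$ of Step 5.

\smallskip
Q3. What must be added to $(*)$ to characterize the realizable groups? The argument of \S7 shows that the image of $H^2(\pi;\Z\pi)$ in $\bigoplus_iH^2(\nu_i;\Z\pi)$ is further constrained.

\end{document}
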